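\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\vv}{\langle v\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Multispecies Fokker--Planck--Landau system]{Well-posedness and large-data slab solutions for a nonlocal multispecies Fokker--Planck--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A multispecies Fokker--Planck--Landau system with moment-dependent coefficients is analyzed. The spatially homogeneous problem is shown to have a unique weak solution for all potentials and all measure data with finite energy and positive temperatures. This solution is analytic, and its optimal exponential rate of relaxation is identified. For the spatially inhomogeneous problem in a periodic slab, global energy-conserving renormalized solutions with defect measure are constructed for arbitrary data with finite mass, energy, and entropy. The collision frequencies are proportional to the densities and are not truncated. This result holds for moderately soft potentials and, in the case of one species, for Maxwellian molecules. Its proof combines Bony's interaction functional with three pointwise inequalities for the collision operator.
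\end{abstract}

\maketitle

\section{Introduction}

Collisions in a multicomponent plasma are often modeled by Fokker--Planck operators of Dougherty type \cite{Dou64}, which are simpler than the Landau operator but share its conservation laws and its H-theorem. We study the model of Hu, J\"ungel, and Zamponi \cite{HJZ} for $s$ species with masses $m_i>0$ and velocities $v=(v_x,v_y,v_z)\in\R^3$. We consider the spatially homogeneous system
\begin{equation}\label{1.hom}
  \pa_t f_i=\sum_{j=1}^s\diver J_{ji},\qquad
  J_{ji}=c_{ji}\bigg(\na f_i+m_i\frac{v-u_{ji}}{T_{ji}}f_i\bigg),
\end{equation}
as well as its inhomogeneous version in a periodic slab,
\begin{equation}\label{1.slab}
  Xf_i:=\pa_t f_i+v_x\pa_xf_i=\sum_{j=1}^s\diver J_{ji},\qquad x\in\T=\R/\mathbb{Z},
\end{equation}
both with initial data $f_i(0)=f_i^0$, $i=1,\ldots,s$. The operators $\na$, $\diver$, and $\Delta$ act on $v$, and integrals in $v$ and $x$ without a domain extend over $\R^3$ and $\T$. The coefficients are computed from the moments
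$$
  n_i=\int f_i\dv,\quad \rho_i=m_in_i,\quad u_i=\frac{1}{n_i}\int vf_i\dv,\quad
  T_i=\frac{m_i}{3n_i}\int|v-u_i|^2f_i\dv
$$
according to
\begin{align}
  c_{ji}&=\frac{\kappa_{ij}}{m_i^2}n_j\bigg(\frac{T_j}{m_j}\bigg)^{\gamma/2},\qquad
  u_{ji}=\frac{\alpha_{ij}u_i+\alpha_{ji}u_j}{\alpha_{ij}+\alpha_{ji}},\label{1.cu}\\
  T_{ji}&=\frac{\alpha'_{ij}T_i+\alpha'_{ji}T_j}{\alpha'_{ij}+\alpha'_{ji}}
  +\frac{\alpha_{ij}\alpha_{ji}|u_i-u_j|^2}{3(\alpha'_{ij}+\alpha'_{ji})(\alpha_{ij}+\alpha_{ji})},\label{1.T}
\end{align}
where $\alpha_{ij}=c_{ji}m_i\rho_i$ and $\alpha'_{ij}=c_{ji}\rho_i$. The constants $\kappa_{ij}=\kappa_{ji}>0$ contain the charges and the Coulomb logarithm. The exponent $\gamma=2$ describes Maxwellian molecules, $0\le\gamma<2$ moderately soft potentials, and $\gamma=-1$ Coulomb interactions. The collision frequencies and entropy productions are
$$
  \nu_{ji}=\frac{m_ic_{ji}}{T_{ji}},\qquad D_{ji}=\int\frac{|J_{ji}|^2}{c_{ji}f_i}\dv.
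$$
Where $n_in_j=0$, we set $c_{ji}$, $\nu_{ji}$, $J_{ji}$, and $D_{ji}$ equal to zero. We write $\vv=(1+|v|^2)^{1/2}$.

The main theorem of \cite{HJZ} provides a global weak solution to \eqref{1.hom} for data with finite mass, energy, and entropy. Convergence to equilibrium is discussed there without a rate, while uniqueness, regularity, and the inhomogeneous problem are left open. The moment equations of a related BGK model were analyzed in \cite{HGHHW}, and it is observed in \cite{HHHH} that this analysis extends to the moments of multispecies Fokker--Planck models.

Large-data results for the inhomogeneous equation concern one species with a constant \cite{CaGa04,CHY} or bounded \cite{ChSo25} collision frequency. For $s=m_1=\kappa_{11}=1$ and $\gamma=2$, the collision operator in \eqref{1.slab} is $n\diver(T\na f+(v-u)f)$, whose frequency $n$ is unbounded. Song \cite{Son26} constructed global solutions for this operator near homogeneous states, and describes the case of general physical data as out of reach. For the single-species BGK equation with density-dependent frequency in a slab, Choi and Song \cite{ChSo26} recently obtained large-data renormalized solutions. Up to our knowledge, no such result is available for \eqref{1.slab}, even if $s=1$.

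Our first theorem concerns \eqref{1.hom}. A \emph{weak solution} is a narrowly continuous family of nonnegative measures $f_i(t)$ with locally bounded second moments and $n_i,T_i>0$ for a.e.\ $t$, such that $c_{ji},\nu_{ji},\nu_{ji}u_{ji}\in L^1_{\rm loc}([0,\infty))$ and \eqref{1.hom} holds in the sense of distributions. The solutions of \cite{HJZ} belong to this class. Let $M_i^*$ be the Maxwellian with moments $(n_i,u^*,T^*)$, where
$$
  u^*\sum_i\rho_i=\sum_i\rho_iu_i(0),\qquad
  3T^*\sum_in_i=\sum_i\big(3n_iT_i(0)+\rho_i|u_i(0)-u^*|^2\big).
$$
We introduce the exchange coefficients
$$
  A_{ij}=\frac{\alpha_{ij}\alpha_{ji}}{T_{ji}(\alpha_{ij}+\alpha_{ji})},\qquad
  H_{ij}=\frac{2\alpha'_{ij}\alpha'_{ji}}{T_{ji}(\alpha'_{ij}+\alpha'_{ji})},
$$
and mark values at equilibrium by a star. Let $\omega_u$ be the minimum of $\frac12\sum_{i,j}A_{ij}^*(z_i-z_j)^2$ over $z\in\R^s$ with $\sum_i\rho_iz_i=0$ and $\sum_i\rho_iz_i^2=1$. Define $\omega_T$ in the same way from $H_{ij}^*$ and $n_i$, with $\omega_u=\omega_T=\infty$ if $s=1$, and set
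$$
  \omega=\min\Big\{\omega_u,\ \omega_T,\ 2\min_i\sum_j\nu_{ji}^*\Big\}>0.
$$

\begin{theorem}\label{thm.hom}
Let $\gamma\in\R$, and let $f_i^0$ be finite nonnegative measures with finite second moments, none of them concentrated at one point. Then \eqref{1.hom} has exactly one global weak solution. It is positive and real analytic in $(0,\infty)\times\R^3$, and for all integers $k\ge0$ and $1\le p\le\infty$ there exists $C>0$ such that
$$
  \sum_{i=1}^s\|f_i(t)-M_i^*\|_{W^{k,p}(\R^3)}\le Ce^{-\omega t}\quad\mbox{for }t\ge1.
$$
The rate is optimal: for any $n_i$, $u^*$, $T^*$, there are Gaussian data such that $e^{\omega t}\sum_i\|f_i(t)-M_i^*\|_{L^1}$ is bounded away from zero as $t\to\infty$.
\end{theorem}

In the slab, the physical bounds do not make the collision terms integrable. As for the inhomogeneous Landau equation \cite{Vil96} (see also \cite{AlVi02}), we therefore use renormalized solutions with a nonnegative defect measure. Let $\mathcal B$ be the set of smooth concave functions $\beta$ on $[0,\infty)$ which vanish at zero and are constant near infinity. We put $\zeta(z)=\beta(z)-z\beta'(z)$, so that $0\le\zeta\le\beta$.

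A \emph{renormalized solution} consists of functions $f_i\ge0$ which are weakly continuous in time with values in $L^1(\T\times\R^3)$, satisfy $f_i(0)=f_i^0$, have constant mass and locally bounded energy, and have the following two properties. First, $\sqrt{f_i}(t,x,\cdot)\in H^1(\R^3)$ for a.e.\ $(t,x)$. Second, for all $\beta\in\mathcal B$ and $0\le\varphi\in C_c^\infty([0,\infty)\times\T\times\R^3)$,
\begin{align}\label{1.ren}
  -\iiint\beta(f_i)X\varphi-\iint\beta(f_i^0)\varphi(0)
  \ge\sum_{j=1}^s\iiint\Big(&c_{ji}\beta(f_i)\Delta\varphi-\nu_{ji}\beta(f_i)(v-u_{ji})\cdot\na\varphi\\
  &-3\nu_{ji}\zeta(f_i)\varphi+c_{ji}|\beta''(f_i)||\na f_i|^2\varphi\Big),\nonumber
\end{align}
where each term is integrable. Smooth solutions satisfy \eqref{1.ren} with equality. Conversely, a renormalized solution with integrable collision terms solves \eqref{1.slab} in the sense of distributions (Remark \ref{rem.weak}).

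\begin{theorem}\label{thm.slab}
Let $0\le\gamma<2$, or let $\gamma=2$ and $s=1$. Let $f_i^0\ge0$ satisfy
$$
  \iint f_i^0\big(1+|v|^2+|\log f_i^0|\big)\dv\dx<\infty,\qquad i=1,\ldots,s.
$$
Then \eqref{1.slab} has a global renormalized solution. With $F=\sum_im_if_i$, it satisfies the local conservation laws
$$
  \pa_tn_i+\pa_x\int v_xf_i\dv=0,\qquad\pa_t\int vF\dv+\pa_x\int v_xvF\dv=0
$$
in the sense of distributions and, for every $\tau\ge0$,
\begin{align}
  \iint|v|^2F(\tau)\dv\dx&=\iint|v|^2F(0)\dv\dx,\label{1.energy}\\
  \sum_i\iint f_i(\tau)\log f_i(\tau)\dv\dx+\sum_{i,j}\int_0^\tau\!\!\int D_{ji}\dx\dt
  &\le\sum_i\iint f_i^0\log f_i^0\dv\dx.\label{1.ent}
\end{align}
\end{theorem}

Theorem \ref{thm.hom} rests on the classical solution formula for the Ornstein--Uhlenbeck equation, which reduces \eqref{1.hom} to its moment system. Theorem \ref{thm.slab} is more delicate. The coefficients depend on second moments, so they can be identified in a limit only if no energy escapes to infinite velocities. We start from the interaction functional of Bony \cite{Bon87}, which Cercignani \cite{Cer05} applied to the Boltzmann equation. It controls only the relative velocities in the $x$-direction. From this we derive a space-time bound for $c_{ji}n_i\min\{1,T_{ji}\}$, and then the uniform integrability of the energy. The same three stages appear, for the BGK operator, in \cite{ChSo26}, which is the work closest to Theorem \ref{thm.slab}.

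The new ingredients are three inequalities, pointwise in $(t,x)$, for a pair of colliding species. Lemma \ref{lem.flux} bounds the sum of the energy fluxes through all dyadic velocity scales. Lemma \ref{lem.trans} recovers the transverse directions. Lemma \ref{lem.cold} controls the friction in cold regions, where $\nu_{ji}$ is singular. The last step, from velocity averages to strong convergence by means of a degenerate Fisher information, follows the idea of \cite{ChSo25}.

Let us point out what is not proved. One would like to have Theorem \ref{thm.slab} in three space dimensions and for Coulomb interactions. Both remain open: Bony's estimate is one-dimensional, and for $\gamma<0$ it is too weak at low temperatures. We also do not cover $\gamma=2$ with $s\ge2$, and we do not know whether equality holds in \eqref{1.ren}. On the other hand, the upper bound for $\gamma$ reflects a property of the model. For mixtures with $\gamma>2$, a limit of solutions need not be a solution, even if the data converge in mass, energy, and entropy (Proposition \ref{prop.hard}).

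The pointwise inequalities are collected in Section \ref{sec.prop}. Theorems \ref{thm.hom} and \ref{thm.slab} are proved in Sections \ref{sec.hom} and \ref{sec.slab}, respectively, and Appendix \ref{sec.comp} contains the averaging lemma that we need.

\section{Some properties of the collision operator}\label{sec.prop}

In this section, we fix two indices $i,j$, possibly equal, and functions $f_i,f_j\ge0$ of $v$ with positive mass, finite energy, and square roots in $H^1(\R^3)$. We allow $c_{ji}$ and $c_{ij}$ to be multiplied by a common factor $\chi\in(0,1]$, which does not change $u:=u_{ji}$ and $T:=T_{ji}$. The constants below are independent of $f_i$, $f_j$, and $\chi$.

\subsection{Pairs of species}

The pair behaves like a single species with the distribution $\lambda$, where
$$
  \lambda=m_i^2c_{ji}f_i+m_j^2c_{ij}f_j,\qquad\lambda'=m_ic_{ji}f_i+m_jc_{ij}f_j.
$$
Indeed, $C^{-1}\lambda\le\lambda'\le C\lambda$, and with $L=\int\lambda\dv$ and $L'=\int\lambda'\dv$, definitions \eqref{1.cu}--\eqref{1.T} state that
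\begin{equation}\label{2.mom}
  \int(v-u)\lambda\dv=0,\qquad\int|v-u|^2\lambda\dv=3TL'.
\end{equation}
For functions $\Phi$ with Lipschitz gradient, we set
$$
  P[\Phi]=-\int(m_iJ_{ji}+m_jJ_{ij})\cdot\na\Phi\dv,\qquad
  N[\Phi]=\int|\na\Phi(v)-\na\Phi(u)|^2\lambda\dv.
$$
Furthermore, let $D=D_{ji}+D_{ij}$, $I_i=\int|\na f_i|^2/f_i\dv$, and
$$
  W=L\min\{1,T\},\qquad Y=\iint(v_x-w_x)^2f_i(v)f_j(w)\dv\,\dd w.
$$
Distinguishing $T\ge1$ and $T<1$, we see that
\begin{equation}\label{2.min}
  \min\big\{L,(DLT)^{1/2}\big\}\le W+D.
\end{equation}

\begin{lemma}[Conservation and dissipation]\label{lem.cons}
It holds that $P[\Phi]=0$ for $\Phi=1,v,|v|^2$, and
\begin{align}
  P[\Phi]&=\int\Delta\Phi\,\lambda'\dv-\frac1T\int(v-u)\cdot\big(\na\Phi(v)-\na\Phi(u)\big)\lambda\dv,\label{2.P}\\
  |P[\Phi]|&\le(DN[\Phi])^{1/2},\label{2.CS}\\
  D&=c_{ji}I_i+c_{ij}I_j-3(\nu_{ji}n_i+\nu_{ij}n_j).\label{2.D}
\end{align}
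\end{lemma}

\begin{proof}
An integration by parts and \eqref{2.mom} give \eqref{2.P} and the conservation properties. Since $P[v]=0$, we may replace $\na\Phi$ by $\na\Phi-\na\Phi(u)$ in the definition of $P[\Phi]$, and \eqref{2.CS} is the Cauchy--Schwarz inequality. Expanding the squares in $D$ and using \eqref{2.mom}, we find that $D=c_{ji}I_i+c_{ij}I_j-6L'/T+3L'/T$, which is \eqref{2.D}.
\end{proof}

\subsection{Three inequalities}

The energy above the speed $K$ is measured by $\Phi_K(v)=((|v|-K)^+)^2$, where $z^+=\max\{0,z\}$.

\begin{lemma}[Energy flux]\label{lem.flux}
It holds that $\sum_{k=0}^\infty P[\Phi_{2^k}]^+\le C(W+D)$.
\end{lemma}

\begin{proof}
Let $r=\max\{1,|u|,T^{1/2}\}$ and $K=2^k$.

{\em Step 1: $K>2r$.} The function $\Phi_K$ is convex, so the last integral in \eqref{2.P} is nonnegative. Moreover, $\Delta\Phi_K\le6$, and $\Delta\Phi_K$ vanishes unless $|v-u|>K/2$. Chebyshev's inequality and \eqref{2.mom} yield $P[\Phi_K]\le CLT/K^2$. The sum over these $K$ is at most $CLT/r^2\le CW$.

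{\em Step 2: $K\le2r$.} By energy conservation, $P[\Phi_K]=-P[\Psi_K]$ with $\Psi_K=|v|^2-\Phi_K$. This function is also convex, and $\na\Psi_K=2\pi_K$, where $\pi_K$ is the projection onto the closed ball of radius $K$. We have
$$
  |\pi_K(v)-\pi_K(u)|\le\min\bigg\{|v-u|,\ \frac{4K|v-u|}{|u|},\ 2K\bigg\}.
$$
The second bound follows from the third one if $|v-u|\ge|u|/2$. Otherwise, it follows from $|\na\pi_K(z)|\le K/|z|\le2K/|u|$ on the segment from $u$ to $v$. We use the three bounds in the cases $r=1$, $r=|u|$, and $r=T^{1/2}$, respectively, and obtain $N[\Psi_K]\le C(K/r)^2LT$. Since $\Delta\Psi_K\ge0$, formula \eqref{2.P} gives
$$
  -P[\Psi_K]\le T^{-1}(3TL')^{1/2}N[\Psi_K]^{1/2}\le C(K/r)L,
$$
while \eqref{2.CS} gives $-P[\Psi_K]\le C(K/r)(DLT)^{1/2}$. Thus, by \eqref{2.min}, $P[\Phi_K]\le C(K/r)(W+D)$, and it remains to sum over the dyadic numbers $K\le2r$.
\end{proof}

The next lemma says that $W$ can be much larger than $Y$ only if the collisions feed energy into the $x$-direction.

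\begin{lemma}[Transverse directions]\label{lem.trans}
Let $0\le\gamma<2$, or let $\gamma=2$ and $i=j$. Then, with $C_0=\max_km_k$,
$$
  W\le C_0P[v_x^2]+C(Y+D).
$$
\end{lemma}

\begin{proof}
Let $V=\int(v_x-u_x)^2\lambda\dv$. By \eqref{2.P}, $P[v_x^2]=2L'-2V/T$. If $V\le TL'/2$, then $C_0P[v_x^2]\ge C_0L'\ge W$, and we are done. Hence, we assume that $V>TL'/2$.

Set $\theta_k=T_k/m_k$ and $w_k=\theta_k^{\gamma/2}$, and let $\sigma_k\le3\theta_k$ be the variance of $v_x$ under $f_k/n_k$. By symmetry, we can assume that $\theta_i\le\theta_j$. With $\kappa=\chi\kappa_{ij}n_in_j$, we have
$$
  \lambda=\kappa\bigg(w_j\frac{f_i}{n_i}+w_i\frac{f_j}{n_j}\bigg),\qquad
  b:=\frac{Y}{n_in_j}=\sigma_i+\sigma_j+(u_{i,x}-u_{j,x})^2.
$$
Therefore, $TL'\ge\kappa w_i\theta_j$ by \eqref{2.mom}, and
\begin{equation}\label{2.V}
  V=\kappa\bigg(w_j\sigma_i+w_i\sigma_j+\frac{w_iw_j}{w_i+w_j}(u_{i,x}-u_{j,x})^2\bigg)
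  \le\kappa(w_j\sigma_i+w_ib)\le Lb.
\end{equation}
We claim that $\theta_j\le Cb$. If $i=j$, the inequality $V>TL'/2$ reads $\theta_i<2\sigma_i=b$. If $\gamma<2$, we insert $\sigma_i\le\min\{3\theta_i,b\}\le3w_ib^{1-\gamma/2}$ into \eqref{2.V} and divide by $\kappa w_i\theta_j$:
$$
  \frac12<3\bigg(\frac{b}{\theta_j}\bigg)^{1-\gamma/2}+\frac{b}{\theta_j}.
$$
This proves the claim.

Since $\gamma\ge0$, we infer that $L\le Cn_in_jb^{\gamma/2}$. Moreover, $T<2V/L'\le Cb$. Consequently,
$$
  W\le Cn_in_jb^{\gamma/2}\min\{1,b\}\le Cn_in_jb=CY.
$$
Finally, \eqref{2.P}, \eqref{2.CS}, and \eqref{2.min} show that $|P[v_x^2]|\le C(W+D)\le C(Y+D)$, and the assertion follows.
\end{proof}

We denote by $B_R$ the ball $\{|v|<R\}$.

\begin{lemma}[Cold regions]\label{lem.cold}
Let $\beta\in\mathcal B$ and $R>0$. Then, for all $\ell\ge1$,
$$
  \int_{B_R}\big(c_{ji}+\nu_{ji}|v-u|+\nu_{ji}\big)\beta(f_i)\dv\le\frac{C}{\ell}(D+W+c_{ji})+C(\ell)Z,
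$$
where the constants depend on $\beta$ and $R$, and
\begin{equation}\label{2.Z}
  Z:=c_{ji}\min\{1,n_i\}+c_{ji}\big(n_i\min\{1,T\}\big)^{1/5}\le c_{ji}+Cc_{ji}^{4/5}W^{1/5}.
\end{equation}
\end{lemma}

\begin{proof}
We abbreviate $c=c_{ji}$, $\nu=\nu_{ji}$, and $y=m_i(v-u)/T$, such that $J_{ji}=c(\na f_i+yf_i)$ and $c\diver y=3\nu$. The function $G(z)=z(1+z)^{-4/5}$ satisfies
$$
  0<G'\le1,\quad zG'\ge G/5,\quad G\le\min\{z,z^{1/5}\},\quad\beta\le CG.
$$
Let $g=G(f_i)$ and $Q=c\int g|y|^2\dv$. We integrate by parts and use Young's inequality:
$$
  c\int f_iG'(f_i)|y|^2\dv-3\nu\int g\dv=\int G'(f_i)y\cdot J_{ji}\dv
  \le\frac D2+\frac c2\int f_iG'(f_i)|y|^2\dv.
$$
It follows that
\begin{equation}\label{2.Q}
  Q\le5D+30\nu\int g\dv.
\end{equation}

Let $T\le1$. Outside the ball $\{m_i|v-u|^2\le\ell T\}$, it holds that $\nu\le c|y|^2/\ell$. Inside this ball, we use $g\le f_i^{1/5}$ and H\"older's inequality. This leads to
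$$
  \nu\int g\dv\le\frac Q\ell+C\nu n_i^{1/5}(\ell T)^{6/5}\le\frac Q\ell+C\ell^{6/5}Z.
$$
Choosing $\ell=60$ and inserting into \eqref{2.Q}, we find that $Q\le10D+CZ$. If $T>1$, then $\nu\le Cc$, so that $\nu\int g\dv\le Ccn_i\le CW$ and $\nu\int_{B_R}g\dv\le Ccn_i^{1/5}\le CZ$. In both cases,
$$
  Q\le C(D+W+c),\qquad\nu\int_{B_R}g\dv\le\frac{CD}{\ell}+C(\ell)Z.
$$
The remaining terms are estimated by $c\int_{B_R}\beta(f_i)\dv\le Cc\min\{1,n_i\}$ and $\nu|v-u|=c|y|\le c|y|^2/\ell+\ell c$.
\end{proof}

\section{Proof of Theorem \ref{thm.hom}}\label{sec.hom}

\subsection{Existence, uniqueness, and analyticity}

A weak solution satisfies
\begin{equation}\label{3.lin}
  \pa_tf_i=\diver\big(a_i\na f_i+(\nu_iv-b_i)f_i\big),
\end{equation}
where $a_i=\sum_jc_{ji}$, $\nu_i=\sum_j\nu_{ji}$, and $b_i=\sum_j\nu_{ji}u_{ji}$ are locally integrable functions of time. Set
$$
  r_i(t)=e^{-\int_0^t\nu_i},\qquad\xi_i(t)=r_i(t)\int_0^t\frac{b_i}{r_i},\qquad
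  \Sigma_i(t)=2r_i(t)^2\int_0^t\frac{a_i}{r_i^2}.
$$
The moment bound allows us, after a cutoff, to use the test function $\exp(-\mathrm{i}k\cdot v/r_i(t))$. This gives a linear differential equation for $\widehat f_i(t,k/r_i(t))$, whose solution yields
\begin{equation}\label{3.OU}
  f_i(t,v)=\int\Gamma_{\Sigma_i(t)}\big(v-\xi_i(t)-r_i(t)w\big)f_i^0(\dd w),\qquad
  \Gamma_\Sigma(v)=\frac{e^{-|v|^2/(2\Sigma)}}{(2\pi\Sigma)^{3/2}}.
\end{equation}
In particular, $n_i$ is constant, $u_i=r_iu_i(0)+\xi_i$, and $T_i=r_i^2T_i(0)+m_i\Sigma_i>0$. Hence,
\begin{equation}\label{3.ode}
  u_i'=\sum_j\nu_{ji}(u_{ji}-u_i),\qquad T_i'=2\sum_j\nu_{ji}(T_{ji}-T_i),
\end{equation}
or, by \eqref{1.cu}--\eqref{1.T},
\begin{equation}\label{3.ode2}
  \rho_iu_i'=\sum_jA_{ij}(u_j-u_i),\quad
  n_iT_i'=\sum_jH_{ij}(T_j-T_i)+\frac23\sum_j\frac{\alpha'_{ij}A_{ij}}{\alpha'_{ij}+\alpha'_{ji}}|u_i-u_j|^2.
\end{equation}

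This system is autonomous and analytic in $\{\min_iT_i>0\}$. As in \cite{HGHHW,HHHH}, we observe that it conserves $\sum_i\rho_iu_i$ and $\sum_i(\rho_i|u_i|^2+3n_iT_i)$, and that $\min_iT_i$ is nondecreasing. Thus, it has a unique global solution, which is analytic and stays in a compact subset of $\{\min_iT_i>0\}$. The coefficients are therefore determined by the data, and \eqref{3.OU} proves uniqueness.

Conversely, take the coefficients from the solution to \eqref{3.ode} and define $f_i$ by \eqref{3.OU}. The moments of $f_i$ solve \eqref{3.ode}, read as a linear system with these coefficients, so they coincide with $(u_i,T_i)$. This proves existence.

Positivity is clear from \eqref{3.OU}. In a small complex neighborhood of a point of $(0,\infty)\times\R^3$, we have $\operatorname{Re}(r_i^2/\Sigma_i)\ge c>0$. The integrand in \eqref{3.OU} is then holomorphic in $(t,v)$ and bounded uniformly in $w$, so $f_i$ is analytic.

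\subsection{Rate of convergence}

Let $\bar T=\sum_in_iT_i/\sum_in_i$, $U=\sum_i\rho_i|u_i-u^*|^2$, and $V=\sum_in_i(T_i-\bar T)^2$. Since $A_{ij}$ and $H_{ij}$ are bounded from above and below, \eqref{3.ode2} gives $U'\le-cU$ and $V'\le-cV+CU$. Hence, $z=(u_i-u^*,T_i-\bar T)_i$ decays exponentially in the norm $|z|^2=U+V$. The vector $z$ determines all moments, because $\bar T=T^*-U/(3\sum_in_i)$, and \eqref{3.ode2} takes the form
$$
  z'=-\mathcal Lz+O(|z|^2).
$$
Here, $\mathcal L$ is self-adjoint on the space of vectors with vanishing weighted means, and its smallest eigenvalue is $\omega_0=\min\{\omega_u,\omega_T\}$. (If $s=1$, then $z=0$.) As $|z|$ is integrable in time, Gronwall's lemma yields $|z|\le Ce^{-\omega_0t}$. Then $\nu_i-\nu_i^*$ is integrable as well, and $r_i^2\le Ce^{-2\nu_i^*t}\le Ce^{-\omega t}$.

We write the argument of $\Gamma_{\Sigma_i}$ in \eqref{3.OU} as $v-u_i(t)-r_i(w-u_i(0))$ and apply Taylor's formula. The first-order term has zero integral, so that
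$$
  \|f_i(t)-n_i\Gamma_{\Sigma_i}(\cdot-u_i)\|_{W^{k,p}}\le Cr_i^2\|\Gamma_{\Sigma_i}\|_{W^{k+2,p}}.
$$
For $t\ge1$, $\Sigma_i$ stays in a compact subset of $(0,\infty)$, and $|u_i-u^*|+|\Sigma_i-T^*/m_i|\le Ce^{-\omega t}$. This proves the decay estimate.

For the optimality, note that \eqref{3.OU} preserves both Gaussians and Maxwellians, and that the $L^1$ distance of two Gaussians locally controls the distance of their parameters. If $\omega=2\nu_i^*$, we choose Gaussian data with $z(0)=0$ such that $f_i^0$ is anisotropic. The traceless part of the covariance of $f_i(t)$ is then a nonzero matrix times $e^{-\omega t}$. If $\omega=\omega_0$, we choose Maxwellian data with $z(0)=\delta e$, where $e$ is a unit eigenvector for $\omega_0$ and $\delta>0$ is small. Then $|z|\le2\delta e^{-\omega t}$, and consequently $e^{\omega t}\langle z,e\rangle=\delta+O(\delta^2)$ uniformly in $t$. The proof of Theorem \ref{thm.hom} is complete. \qed

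\begin{remark}\rm
Near $t=0$, $\Sigma_i(t)$ is comparable to $t$. Plancherel's theorem and \eqref{3.OU} then show that $f_i\in L^2(0,\tau;H^1(\R^3))$ if and only if $f_i^0\in L^2(\R^3)$. This particular property in \cite[Theorem 1]{HJZ} therefore requires square-integrable data.
\end{remark}

\subsection{Hard potentials}

For $\gamma>2$, a hot species with negligible energy can thermalize the other one instantly.

\begin{proposition}\label{prop.hard}
Let $\gamma>2$ and $s=2$, and let $g$ be a centered anisotropic Gaussian. There are solutions $f^k$ to \eqref{1.hom} whose data converge to $(g,0)$ in $L^1(\R^3;\vv^2\dv)$ and in entropy, while $f^k(t)\to(M,0)$ in $L^1$ for all $t>0$, where $M\neq g$ is the Maxwellian with the moments of $g$.
\end{proposition}

\begin{proof}
Let $f_1^0=g$, and let $f_2^0$ be the centered Maxwellian with $T_2(0)=k$ and $n_2=k^{-a}$, where $1<a<\gamma/2$ and $k$ is large. Its mass, energy, and entropy tend to zero. The velocities $u_i$ vanish. The monotonicity of $\min_iT_i$ and energy conservation give
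$$
  T_1(0)\le T_1(t)\le T_1(0)+k^{1-a}/n_1,\qquad T_2(t)\ge T_1(0).
$$
Hence, $\nu_{12}\le C$, and \eqref{3.ode} implies that $T_2(t)\ge ke^{-Ct}$. Since $T_{21}\le T_1+CT_2^{1-\gamma/2}\le C$, we obtain $\nu_{21}\ge ck^{\gamma/2-a}e^{-Ct}$. Thus, $r_1(t)\to0$ as $k\to\infty$ for every $t>0$, and \eqref{3.OU} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm.slab}}\label{sec.slab}

One approximation parameter $0<\eps<1$ suffices. We truncate the coefficients in a way that preserves the structure of Section \ref{sec.prop}, and we add the diffusion $\eps\Delta f_i$.

Choose continuous functions $0\le\chi^\eps\le1$ with compact support in $(0,\infty)\times\R^3\times(0,\infty)$, which equal one on any given compact subset when $\eps$ is small. We replace $c_{ji}$ by
$$
  \chi^\eps(n_i,u_i,T_i)\,\chi^\eps(n_j,u_j,T_j)\,c_{ji}
$$
in $J_{ji}$, $\nu_{ji}$, and $D_{ji}$, and keep the notation. Then $c_{ji}$, $\nu_{ji}$, and $\nu_{ji}u_{ji}$ are bounded continuous functions of the vectors $\int(1,v,|v|^2)f_k\dv$. The approximate system reads
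\begin{align}\label{4.approx}
  &Xf_i=\diver\big(a_i\na f_i+(\nu_iv-b_i)f_i\big),\qquad f_i(0)=f_i^{0,\eps},\\
  &a_i=\eps+\sum_jc_{ji},\qquad\nu_i=\sum_j\nu_{ji},\qquad b_i=\sum_j\nu_{ji}u_{ji}.\label{4.coef}
\end{align}
The data $0\le f_i^{0,\eps}\in C_c^\infty(\T\times\R^3)$ are obtained by truncation and mollification. They converge to $f_i^0$ in $L^1(\T\times\R^3;\vv^2\dv\dx)$, and their entropies converge as well. We write $\Omega_\tau=(0,\tau)\times\T$.

\subsection{Solution of the approximate system}

\begin{lemma}\label{lem.approx}
Problem \eqref{4.approx}--\eqref{4.coef} has a weak solution on $(0,1/\eps)$ such that $0\le f_i\le C(\eps,k)\vv^{-k}$ for all $k$ and $\na f_i\in L^2$. It is continuous in time with values in $L^2(\T\times\R^3)$, and the chain rule holds for $X\beta(f_i)$ whenever $\beta\in C^2$ and $\beta(0)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of measurable functions $(a_i,\nu_i,b_i)_i$ on $\Omega_{1/\eps}$ with $\eps\le a_i\le\Lambda$, $0\le\nu_i\le\Lambda$, and $|b_i|\le\Lambda$, where $\Lambda=\Lambda(\eps)$ bounds the right-hand sides of \eqref{4.coef}. It is a closed convex subset of $L^2$.

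{\em Step 1: Linear problem.} For given coefficients in $\mathcal K$, we add $\delta\pa_x^2f_i$ to the right-hand side of \eqref{4.approx} and solve this uniformly parabolic equation in $\T\times B_{1/\delta}$ with homogeneous Dirichlet conditions. Multiples of $e^{Ct}\vv^{-k}$ are supersolutions if $C=C(\Lambda,k)$ is large. The weak maximum principle therefore gives the pointwise bounds. The test function $f_i$ gives
$$
  \frac{\dd}{\dd t}\|f_i\|_{L^2}^2+2\eps\|\na f_i\|_{L^2}^2+2\delta\|\pa_xf_i\|_{L^2}^2\le3\Lambda\|f_i\|_{L^2}^2.
$$
A weak limit as $\delta\to0$ solves \eqref{4.approx} and satisfies the stated bounds uniformly on $\mathcal K$.

Any solution with these bounds satisfies $f_i\in L^2_{t,x}H^1_v$ and $Xf_i\in L^2_{t,x}H_v^{-1}$. Mollification in $x$ commutes with $X$, and the mollified functions have time derivatives in $L^2_{t,x}H^{-1}_v$. The usual parabolic chain rule applies to them, and it passes to the limit together with the continuity in time. Applied to the square of the difference of two solutions, it yields uniqueness.

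{\em Step 2: Fixed point.} Inserting the moments of the solution into \eqref{4.coef} defines a map from $\mathcal K$ to itself. By Lemma \ref{lem.av} and the uniform decay in $v$, the moments range in a relatively compact subset of $L^1$. Hence, the map has a relatively compact range in $L^2$. If a sequence in $\mathcal K$ converges in $L^2$, the solutions converge weakly to the unique solution for the limit, and their moments converge strongly. Thus, the map is continuous, and Schauder's theorem finishes the proof.
\end{proof}

\subsection{Uniform estimates}

The constants are now independent of $\eps$ and $\tau\le1/\eps$. We denote the quantities of Section \ref{sec.prop} for the pair $(i,j)$ by $P_{ij}$, $W_{ij}$, $Y_{ij}$, and $Z_{ij}$. Except for $Y_{ij}$, they are zero where the cutoff vanishes. For $F=\sum_im_if_i$ and $\Phi$ with Lipschitz gradient, we have
\begin{equation}\label{4.bal}
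  \pa_t\int F\Phi\dv+\pa_x\int v_xF\Phi\dv=\frac12\sum_{i,j}P_{ij}[\Phi]+\eps\int F\Delta\Phi\dv,
\end{equation}
where $P_{ij}$ is given by \eqref{2.P}. In particular, the local conservation laws of Theorem \ref{thm.slab} hold, and
\begin{equation}\label{4.energy}
  \iint|v|^2F(\tau)\dv\dx=\iint(|v|^2+6\eps\tau)F(0)\dv\dx\le C.
\end{equation}

\begin{lemma}\label{lem.unif}
The entropy inequality \eqref{1.ent} holds with the data $f_i^{0,\eps}$, and
\begin{align}
  &\iint f_i(\tau)|\log f_i(\tau)|\dv\dx+\int_{\Omega_\tau}D_{ji}\dx\dt\le C,\label{4.ent}\\
  &\int_{\Omega_\tau}W_{ij}\dx\dt\le C(1+\tau).\label{4.W}
\end{align}
\end{lemma}

\begin{proof}
{\em Step 1: Entropy.} We use the test function $\log(1+f_i/\eta)$, subtract a multiple of the conserved mass, and let $\eta\to0$. By monotone and dominated convergence,
$$
  \bigg[\iint f_i\log f_i\dv\dx\bigg]_0^\tau+\int_{\Omega_\tau}(a_iI_i-3\nu_in_i)\dx\dt=0.
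$$
Therefore, $I_i<\infty$ a.e., and Section \ref{sec.prop} applies. Summing over $i$ and using \eqref{2.D}, we obtain \eqref{1.ent}. The negative part of $f_i\log f_i$ is bounded by $|v|^2f_i+Ce^{-|v|^2/2}$, so \eqref{4.ent} follows.

{\em Step 2: Bony's functional.} Let $(\varrho,p,S)=\int(1,v_x,v_x^2)F\dv$. These bounded functions satisfy $\pa_t\varrho+\pa_xp=0$ and $\pa_tp+\pa_xS=0$. We denote means over $\T$ by a bar and define $\psi$ by $\pa_x\psi=\varrho-\bar\varrho$ and $\bar\psi=0$. Then $|\psi|\le2\bar\varrho$ and $\pa_t\psi=\bar p-p$. We test the equation for $p$ with the Lipschitz function $\psi$:
$$
  \int_{\Omega_\tau}(\varrho S-p^2)\dx\dt=\bigg[\int\psi p\dx\bigg]_0^\tau+\int_0^\tau(\bar\varrho\bar S-\bar p^2)\dt\le C(1+\tau).
$$
Since $2(\varrho S-p^2)=\sum_{i,j}m_im_jY_{ij}$, this bounds the integral of each $Y_{ij}$.

{\em Step 3: End of the proof.} By \eqref{4.bal} with $\Phi=v_x^2$ and \eqref{4.energy}, the integral of $\sum_{i,j}P_{ij}[v_x^2]$ over $\Omega_\tau$ is at most $C$. We sum the inequality of Lemma \ref{lem.trans} over $i,j$ and integrate to obtain \eqref{4.W}.
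\end{proof}

From now on, $f^\eps$ denotes the approximate solutions along a sequence $\eps\to0$, and $\tau$ is fixed.

\begin{lemma}\label{lem.tail}
It holds that
$$
  \lim_{R\to\infty}\sup_{\eps}\sup_{0\le t\le\tau}\int\!\!\int_{\{|v|>R\}}|v|^2F^\eps(t)\dv\dx=0.
$$
\end{lemma}

\begin{proof}
Let $E_k(t)=\iint F^\eps(t)\Phi_{2^k}\dv\dx$ and $e_k=\frac12\sum_{i,j}\int_{\Omega_\tau}P_{ij}[\Phi_{2^k}]^+\dx\dt$. We deduce from \eqref{4.bal} and Lemmas \ref{lem.flux} and \ref{lem.unif} that
$$
  \sup_{t\le\tau}E_k(t)\le E_k(0)+e_k+C\eps\tau,\qquad\sum_{k\ge0}e_k\le C(1+\tau).
$$
For every integer $q\ge1$, there is some $k\in[q,2q]$ with $e_k\le C(1+\tau)/q$. As $E_k$ is nonincreasing in $k$,
$$
  \sup_{t\le\tau}E_{2q}(t)\le E_q(0)+\frac{C(1+\tau)}{q}+C\eps\tau.
$$
The convergence of the data shows that $E_q(0)\to0$ as $q\to\infty$, uniformly in $\eps$. Since $|v|^2\le4\Phi_K(v)$ for $|v|\ge2K$, the claim follows with $\limsup_{\eps\to0}$ in place of $\sup_\eps$. Finitely many members of the sequence are covered by Lemma \ref{lem.approx}.
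\end{proof}

\subsection{Limit $\eps\to0$}

Subsequences are not relabeled, and they are chosen independently of $\tau$ by a diagonal argument. By \eqref{4.ent}, Lemma \ref{lem.tail}, and the Dunford--Pettis theorem, $\vv^2f_i^\eps\rightharpoonup\vv^2f_i$ weakly in $L^1(\Omega_\tau\times\R^3)$ for some $f_i\ge0$. Quantities without the index $\eps$ now refer to $f$, without any cutoff.

{\em Step 1: Uniform integrability.} Because $0\le\gamma\le2$, we have
\begin{equation}\label{4.c}
  c_{ji}^\eps\le C\int\vv^2f_j^\eps\dv,
\end{equation}
so $(c_{ji}^\eps)$ is uniformly integrable on $\Omega_\tau$. By \eqref{2.Z}, \eqref{4.W}, and H\"older's inequality, the same holds for $(Z_{ij}^\eps)$. Let $\beta\in\mathcal B$, and let $h^\eps$ be one of the functions
$$
  c_{ji}^\eps\beta(f_i^\eps),\qquad\nu_{ji}^\eps(v-u_{ji}^\eps)\beta(f_i^\eps),\qquad\nu_{ji}^\eps\zeta(f_i^\eps).
$$
Lemmas \ref{lem.cold} and \ref{lem.unif} show that, for all measurable sets $E\subset\Omega_\tau$ and all $\ell\ge1$,
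\begin{equation}\label{4.h}
  \|h^\eps\|_{L^1(E\times B_R)}\le\frac{C(\tau)}{\ell}+C(\ell)\int_EZ_{ij}^\eps\dx\dt.
\end{equation}
Thus, $\|h^\eps\|_{L^1(B_R)}$ is uniformly integrable on $\Omega_\tau$.

{\em Step 2: Convergence of the moments.} The chain rule gives
\begin{align}\label{4.ren}
  X\beta(f_i^\eps)&=a_i^\eps\Delta\beta(f_i^\eps)+\diver\big((\nu_i^\eps v-b_i^\eps)\beta(f_i^\eps)\big)\\
  &\phantom{xx}-3\nu_i^\eps\zeta(f_i^\eps)+a_i^\eps|\beta''(f_i^\eps)||\na f_i^\eps|^2.\nonumber
\end{align}
Testing with a cutoff function in $v$ and using Step 1, we see that the last term, which is nonnegative, is bounded in $L^1(\Omega_\tau\times B_R)$. Hence, Lemma \ref{lem.av} applies to $\beta(f_i^\eps)$. For $\beta_k\in\mathcal B$ with $\beta_k(z)=z$ on $[0,k]$, estimate \eqref{4.ent} yields
\begin{equation}\label{4.beta}
  \|f_i^\eps(t)-\beta_k(f_i^\eps(t))\|_{L^1(\T\times\R^3)}\le\frac{C}{\log k}.
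\end{equation}
It follows that $\int f_i^\eps\psi\dv\to\int f_i\psi\dv$ in $L^1(\Omega_\tau)$ for all $\psi\in C_c^\infty(\R^3)$. By Lemma \ref{lem.tail}, this extends to $\psi=1,v,|v|^2$, and we may assume that these moments converge a.e.

Where $n_i>0$, we have $T_i>0$, since $f_i(t,x,\cdot)$ is a function. Consequently, a.e.\ in $\{n_in_j>0\}$, the cutoff equals one for small $\eps$, and
\begin{equation}\label{4.conv}
  (c_{ji}^\eps,\nu_{ji}^\eps,u_{ji}^\eps,T_{ji}^\eps)\to(c_{ji},\nu_{ji},u_{ji},T_{ji}),\qquad c_{ji}>0,\ T_{ji}>0.
\end{equation}

{\em Step 3: Strong convergence.} By Egorov's theorem, $\{n_i>0\}$ is exhausted, up to a null set, by sets $E$ on which $c_{ii}^\eps$ is bounded from below and $n_i^\eps$, $\nu_{ii}^\eps$ are bounded from above for small $\eps$. Since $c_{ii}^\eps I_i^\eps=D_{ii}^\eps+3\nu_{ii}^\eps n_i^\eps$ by \eqref{2.D}, we find that
$$
  \|\na f_i^\eps\|_{L^1(E\times\R^3)}\le\int_E(n_i^\eps I_i^\eps)^{1/2}\dx\dt\le C(E).
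$$
If $\eta_\delta$ is a mollifier in $v$, then $\|f_i^\eps-f_i^\eps*\eta_\delta\|_{L^1(E\times\R^3)}\le C(E)\delta$. For fixed $\delta$, Step 2 and dominated convergence in $v$ give $f_i^\eps*\eta_\delta\to f_i*\eta_\delta$ in $L^1(\Omega_\tau\times B_R)$. In view of the energy bound, $f_i^\eps\to f_i$ in $L^1(E\times\R^3)$. The mass of $f_i^\eps$ outside $E$ converges to that of $f_i$, which is arbitrarily small. We conclude that $f_i^\eps\to f_i$ in $L^1(\Omega_\tau\times\R^3)$ and, for a subsequence,
\begin{equation}\label{4.strong}
  f_i^\eps(t,x,\cdot)\to f_i(t,x,\cdot)\quad\mbox{in }L^1(\R^3)\mbox{ for a.e. }(t,x).
\end{equation}

{\em Step 4: Limit in the equation.} Let $h$ be the counterpart of $h^\eps$ for $f$. Almost everywhere in $\{n_in_j>0\}$, \eqref{4.conv} and \eqref{4.strong} show that $h^\eps\to h$ in $L^1(B_R)$. By Step 1 and Vitali's theorem, this convergence holds in $L^1(\{n_in_j>0\}\times B_R)$. On $E=\{n_in_j=0\}$, we have $h=0$, and \eqref{4.c} implies that $Z_{ij}^\eps\le2c_{ji}^\eps(n_i^\eps)^{1/5}\to0$ a.e. Then $Z_{ij}^\eps\to0$ in $L^1(E)$, and \eqref{4.h} gives $h^\eps\to0$ in $L^1(E\times B_R)$.

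For the quadratic terms, we write
$$
  D_{ji}^\eps=c_{ji}^\eps\int\bigg|2\na\sqrt{f_i^\eps}+m_i\frac{v-u_{ji}^\eps}{T_{ji}^\eps}\sqrt{f_i^\eps}\bigg|^2\dv,\qquad
  |\beta''(f_i^\eps)||\na f_i^\eps|^2=|\na\Theta(f_i^\eps)|^2,
$$
where $\Theta(z)=\int_0^z|\beta''|^{1/2}$ is Lipschitz continuous. Fatou's lemma shows that $\liminf D_{ii}^\eps<\infty$ a.e., and hence $\sqrt{f_i}(t,x,\cdot)\in H^1(\R^3)$ a.e. At a.e.\ point of $\{n_in_j>0\}$, \eqref{4.conv}, \eqref{4.strong}, and the weak lower semicontinuity of the $L^2$ norm yield, for $\varphi\ge0$,
$$
  D_{ji}\le\liminf_{\eps\to0}D_{ji}^\eps,\qquad
  c_{ji}\int|\na\Theta(f_i)|^2\varphi\dv\le\liminf_{\eps\to0}c_{ji}^\eps\int|\na\Theta(f_i^\eps)|^2\varphi\dv.
$$
Elsewhere, the left-hand sides vanish. We test \eqref{4.ren} with $\varphi$, drop the nonnegative term $\eps|\beta''(f_i^\eps)||\na f_i^\eps|^2$, and apply Fatou's lemma in $(t,x)$. This proves \eqref{1.ren}, including the integrability of all terms.

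{\em Step 5: Continuity in time and conservation laws.} Let $0\le\varphi\in C_c^\infty(\T\times\R^3)$. We test \eqref{4.ren} for $\beta=\beta_k$ with $\varphi$ and drop the last term. By Step 1 and \eqref{4.beta},
$$
  \iint\big(f_i^\eps(t_2)-f_i^\eps(t_1)\big)\varphi\dv\dx\ge-\mu_k(t_2-t_1)-\frac{C}{\log k}\quad\mbox{for }0\le t_1<t_2\le\tau,
$$
where $\mu_k$ is a modulus of continuity independent of $\eps$. The same estimate applies to $\|\varphi\|_{L^\infty}\phi_R-\varphi\ge0$, where $\phi_R(v)$ is a cutoff equal to one on a large ball $B_R$. Together with mass conservation and the energy bound, it gives the corresponding upper bound, up to an error $C/R^2$. Thus, the functions $t\mapsto\iint f_i^\eps(t)\varphi\dv\dx$ are equicontinuous.

All $f_i^\eps(t)$ lie in a weakly compact subset of $L^1$. The Arzel\`a--Ascoli theorem shows that $f_i$ is weakly continuous, $f_i(0)=f_i^0$, and $f_i^\eps(t)\rightharpoonup f_i(t)$ for every $t$. By Lemma \ref{lem.tail}, the convergence holds with the weight $\vv^2$. We can therefore pass to the limit in the mass, in the local conservation laws, and in \eqref{4.energy}, which gives \eqref{1.energy}. Finally, \eqref{1.ent} follows from Lemma \ref{lem.unif}, Step 4, and the weak lower semicontinuity of the entropy on sets of bounded energy. The proof of Theorem \ref{thm.slab} is complete. \qed

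\begin{remark}\label{rem.weak}\rm
Let $f$ be a renormalized solution such that $(c_{ji}+\nu_{ji}+\nu_{ji}|v-u_{ji}|)f_i$ is integrable on $\Omega_\tau\times\R^3$ for all $i,j,\tau$. We use $k\beta(z/k)$ with $\beta'(0)=1$ in \eqref{1.ren}, drop the last term, and let $k\to\infty$. By dominated convergence, $Xf_i-\sum_j\diver J_{ji}$ is a nonnegative measure. Testing with functions $\psi(t)\phi_1(v/R)$ and letting $R\to\infty$, we deduce from mass conservation that this measure vanishes. Hence, $f$ solves \eqref{1.slab} in the sense of distributions.
\end{remark}

\begin{appendix}

\section{An averaging lemma}\label{sec.comp}

The following result is a known consequence of the averaging lemmas in \cite{DLM91}. We include a short proof.

\begin{lemma}\label{lem.av}
Let $(g^k)$ be bounded in $L^\infty(\Omega_\tau\times\R^3)$, and let $Xg^k=h_0^k+\diver h_1^k+\Delta h_2^k$, where $h_0^k$, $h_1^k$, $h_2^k$ are bounded in $L^1(\Omega_\tau\times B_R)$ for every $R$. Then $(\int g^k\psi\dv)$ is relatively compact in $L^1(\Omega_\tau)$ for all $\psi\in C_c^\infty(\R^3)$.
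\end{lemma}

\begin{proof}
Since $g^k$ is bounded, local compactness suffices. After multiplication by cutoff functions, which preserves the form of the equation, we may assume that all functions are supported in a fixed compact subset of $\R^2\times\R^3$. We omit the index $k$ and write $g_\sigma(t,x,v)=g(t-\sigma,x-\sigma v_x,v)$. Let $\eta\in C_c^\infty(0,1)$ have integral one, and set $H(\sigma)=\int_\sigma^1\eta$. For $0<\delta\le1$,
$$
  g=\frac1\delta\int_0^\delta\eta(\sigma/\delta)g_\sigma\,\dd\sigma+\int_0^\delta H(\sigma/\delta)(Xg)_\sigma\,\dd\sigma.
$$
We average against $\psi$ and apply a smooth dyadic projection onto the frequencies $|(\xi_0,\xi_1)|\sim N\ge1/\delta$ in $(t,x)$. At these frequencies,
$$
  \int\big|\widehat\eta\big(\delta(\xi_0+\xi_1v_x)\big)\big|^2|\psi|^2\dv\le\frac{C}{\delta N},
$$
so the first term is bounded in $L^2$ by $C(\delta N)^{-1/2}$. In the second term, we use $(\pa_{v_x}h)_\sigma=(\pa_{v_x}+\sigma\pa_x)h_\sigma$, integrate by parts in $v$, and apply Bernstein's inequality. This bounds it in $L^1$ by $C\delta(1+\delta N)^2$. With $\delta=N^{-3/4}$, each dyadic piece is $O(N^{-1/8})$ in $L^1$ on bounded sets. The high frequencies are therefore uniformly small, while the low frequencies are bounded in $C^1$. This proves the compactness.
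\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{AlVi02} R.~Alexandre and C.~Villani. On the Boltzmann equation for long-range interactions. {\em Comm. Pure Appl. Math.} 55 (2002), 30--70.

\bibitem{Bon87} J.-M.~Bony. Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. {\em Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, 1987.

\bibitem{CaGa04} E.~Carlen and W.~Gangbo. Solution of a model Boltzmann equation via steepest descent in the 2-Wasserstein metric. {\em Arch. Ration. Mech. Anal.} 172 (2004), 21--64.

\bibitem{Cer05} C.~Cercignani. Global weak solutions of the Boltzmann equation. {\em J. Stat. Phys.} 118 (2005), 333--342.

\bibitem{CHY} Y.-P.~Choi, B.-H.~Hwang, and Y.~Yoo. Global existence of weak solutions to the nonlinear Vlasov--Fokker--Planck equation. arXiv:2311.07922.

\bibitem{ChSo25} Y.-P.~Choi and S.~Song. Global weak solutions to nonlinear kinetic Fokker--Planck equations in bounded domains under physical initial data. arXiv:2510.06656.

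\bibitem{ChSo26} Y.-P.~Choi and S.~Song. Global large-data solutions for the BGK equation with physical collision frequency in a slab. arXiv:2610.08658.

\bibitem{DLM91} R.~DiPerna, P.-L.~Lions, and Y.~Meyer. $L^p$ regularity of velocity averages. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 8 (1991), 271--287.

\bibitem{Dou64} J.~Dougherty. Model Fokker--Planck equation for a plasma and its solution. {\em Phys. Fluids} 7 (1964), 1788--1799.

\bibitem{HGHHW} E.~Habbershaw, R.~Glasby, J.~Haack, C.~Hauck, and S.~Wise. Asymptotic relaxation of moment equations for a multi-species, homogeneous BGK model. arXiv:2310.12885.

\bibitem{HHHH} E.~Habbershaw, C.~Hauck, J.~Hu, and J.~Haack. A nonlinear, conservative, entropic Fokker--Planck model for multi-species collisions. {\em J. Stat. Phys.} 192 (2025), no.~59.

\bibitem{HJZ} J.~Hu, A.~J\"ungel, and N.~Zamponi. Global weak solutions for a nonlocal multispecies Fokker--Planck--Landau system. arXiv:2305.17447.

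\bibitem{Son26} S.~Song. Weakly inhomogeneous solutions to a nonlinear Vlasov--Fokker--Planck equation in a domain. arXiv:2606.15585.

\bibitem{Vil96} C.~Villani. On the Cauchy problem for Landau equation: sequential stability, global existence. {\em Adv. Differential Equations} 1 (1996), 793--816.

\end{thebibliography}

\end{document}
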